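\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\e}{{\mathbf e}}

\begin{document}
\title[Elliptic genera and fixed points of circle actions]{Elliptic genera and
the number of fixed points of a circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a circle action with isolated fixed points on an $SU$-manifold or
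a spin manifold of dimension $2n$ with non-zero elliptic genus has at least
$cn^{1/3}$ fixed points, where $c>0$ is an absolute constant. If the weights at
each fixed point are distinct, there are at least $cn$ fixed points. This
proves the linear growth conjectured by Kosniowski for such actions. We also
obtain a linear bound for all unitary circle manifolds with non-zero
$\chi_y$-genus.
\end{abstract}

\maketitle

\section{Introduction}\label{section:Intro}
Let $M$ be a closed smooth manifold of dimension $2n>0$ on which the circle
acts with exactly $N$ fixed points. Recall that $M$ is called {\em unitary} if
its stable tangent bundle carries an invariant complex structure. Examples
include smooth projective toric varieties, flag varieties and the sphere $S^6$,
each with a generic circle in the torus acting on it. In 1979, Kosniowski
\cite{Kos} conjectured that if a unitary manifold $M$ does not bound, then $N$
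is bounded below by an increasing linear function of $n$. In this paper, we
study this conjecture, and its analogue for spin manifolds, when the failure of
$M$ to bound is detected by an elliptic genus.

Actions with very few fixed points have been studied in \cite{Kos}, \cite{PT}
and \cite{Jang}. Godinho--Pelayo--Sabatini \cite{GPS} found lower bounds for
almost complex manifolds with $c_1c_{n-1}=0$, but these do not tend to infinity
with $n$. Growing bounds were obtained by Hattori \cite{Hat}, Li--Liu \cite{LL}
and Cho--Kim--Park \cite{CKP} from the non-vanishing of special Chern numbers
with many factors, and by L\"u--Tan \cite{LT} for actions of an $n$-dimensional
torus. The non-vanishing of a genus does not by itself provide a characteristic
number with many factors. We know of no published bound on $n$ in terms of $N$
under the sole assumption that the elliptic genus is non-zero.

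Suppose that $M$ is either unitary with $c_1(M)=0$ or spin, and that its
elliptic genus is non-zero. In Theorem~\ref{thm:Main}, we prove that
\[
n\le C\mu N\qquad\text{and}\qquad n\le 4CN^3 .
\]
Here $C$ is an absolute constant and $\mu$ is the mean multiplicity of a weight
at a fixed point (see Definition~\ref{defn:mult}). In particular, $N$ grows at
least linearly with $n$ if the weights at each fixed point are distinct, or
have bounded multiplicities. No restriction is placed on the size of the
weights. By the results of Totaro \cite{Tot} and Ochanine \cite{Och}, the
assumption on the genus says that the rational cobordism class of $M$ lies
outside the ideal generated by flops in the first case, and by
projectivizations of complex bundles of even rank in the second case.

We first use localization and Adams operations to show that, if $n$ is large
compared with $N$, all characteristic numbers of $M$ are divisible by an
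exponentially large power of $2$ (see Section~\ref{section:Div}). A non-zero
elliptic genus must then be exponentially large. This step already yields
$N>n/200$ for every unitary manifold with non-zero $\chi_y$-genus
(Theorem~\ref{thm:chi}). On the other hand, rigidity allows us to evaluate the
fixed point formula at any point of the elliptic curve. In
Section~\ref{section:Main}, we find a point at which all terms of this formula
are much smaller than that. The estimate depends only on the multiplicities of
the weights, which we control in Section~\ref{section:Mult} by applying the
valence formula to a Wronskian.

We do not settle the conjecture in full. Our argument says nothing about
non-bounding manifolds on which the above genera vanish, and it does not give
the slope $\dim(M)/4$ suggested in \cite{Kos}. When only the elliptic genus is
non-zero and the multiplicities are unrestricted, our bound is cubic rather
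than linear.

\section{Recollection of localization and elliptic genera}\label{section:Rec}
In this section, we fix the notation and state the known results that we use.
All manifolds are closed, of dimension $2n>0$, and carry a smooth circle action
with a finite number $N$ of fixed points. We write $\e(u)=e^{2\pi iu}$, and $v$
denotes the $2$-adic valuation.

\subsection{Fixed point data}
A unitary structure is an invariant complex structure on $TM\oplus\R^{2l}$,
where the circle acts trivially on $\R^{2l}$. We call $M$ an
{\em $SU$-manifold} if it is unitary and $c_1(M)=0$. At a fixed point $p$ of a
unitary manifold, $T_pM$ is a complex representation with a multiset $W_p$ of
$n$ non-zero integral weights. The sign $\epsilon_p=\pm1$ compares its complex
orientation with the orientation of $M$. If $M$ is a spin manifold, we choose
an invariant complex structure on each $T_pM$ and define $W_p$ and $\epsilon_p$
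in the same way.

\begin{defn}\label{defn:mult}
Let $\mu_p(w)$ be the multiplicity of $w$ in $W_p$. If $N>0$, the
{\em mean multiplicity} of the action is
\[
\mu=\frac1{nN}\sum_p\sum_{w\in\Z}\mu_p(w)^2 .
\]
\end{defn}
Thus $1\le\mu\le\max_{p,w}\mu_p(w)$, and $\mu=1$ exactly when the weights at
each fixed point are distinct.

A symmetric polynomial $f(x_1,\ldots,x_n)$ defines a polynomial in the Chern
classes of a unitary manifold. In the spin case, we take $f$ to be symmetric in
$x_1^2,\ldots,x_n^2$ and use the Pontryagin classes. For homogeneous $f$, the
localization theorem \cite{AB} gives
\begin{equation}\label{eqn:loc}
\sum_p\epsilon_p\frac{f(W_p)}{\prod_{w\in W_p}w}=
\begin{cases}
0&\text{if }\deg f<n,\\
\int_Mf&\text{if }\deg f=n.
\end{cases}
\end{equation}
We also use the integrality theorem \cite{AH}: for every virtual complex vector
bundle $E$, the number $\int_M\ch(E)\,{\rm td}(M)$ is an integer if $M$ is
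unitary, and $\int_M\ch(E)\widehat A(M)$ is an integer if $M$ is spin.

\subsection{Elliptic genera}
For $q=\e(\tau)$ with ${\rm Im}\,\tau>0$, set
\[
\theta(s)=(1-s)\prod_{j\ge1}(1-q^js)(1-q^js^{-1}),\qquad
Q(x)=x\,\frac{\theta(ye^{-x})}{\theta(e^{-x})}.
\]
The {\em elliptic genus} of a unitary manifold is
\begin{equation}\label{eqn:genus}
\phi(y,q)=\int_M\prod_{i=1}^nQ(x_i)=\sum_{k\ge0}\phi_k(y)q^k .
\end{equation}
By the integrality theorem, $\phi_k$ is a Laurent polynomial with integral
coefficients. Its exponents lie in $[-k,n+k]$, and $\phi_0(y)=\chi_{-y}(M)$.
For a spin manifold, we always put $y=-1$. Then $Q$ is even, so that
\eqref{eqn:genus} makes sense. The numbers $\phi_k(-1)$ are twisted signatures,
hence integers. The local term at a fixed point is
\[
\Phi_p(x)=\prod_{w\in W_p}\frac{\theta(y\,\e(wx))}{\theta(\e(wx))}.
\]

\begin{thm}[Rigidity]\label{thm:rigid}
$(i)$ $($\cite{HT}$)$ If $M$ is unitary, then
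$\phi_0(y)=\sum_p\epsilon_py^{n_p}$, where $n_p$ is the number of negative
weights at $p$.\\
$(ii)$ $($\cite{Kri}, \cite{Hoehn}, \cite{BT}$)$ If $M$ is an $SU$-manifold, or
if $M$ is spin and $y=-1$, then
\begin{equation}\label{eqn:rigid}
\sum_p\epsilon_p\Phi_p(x)=\phi(y,q)
\end{equation}
as meromorphic functions of $x$.
\end{thm}

\begin{lem}\label{lem:order}
If $M$ is an $SU$-manifold or a spin manifold with $\phi\ne0$, then
$\phi_k\ne0$ for some $k\le n$.
\end{lem}
\begin{proof}
In the first case, $y^{-n/2}\phi$ with $y=\e(z)$ is a weak Jacobi form of
weight $0$ and index $n/2$ (see \cite{Hoehn}, \cite{BL}). It has $n$ zeros in a
period parallelogram. Hence its first non-zero Taylor coefficient at $z=0$ has
order $j\le n$. This coefficient is a modular form of weight $j$ for
$SL_2(\Z)$, so its order in $q$ is at most $n/12$. In the second case,
$\phi/Q(0)^n$ is a modular form of weight $n$ for $\Gamma_0(2)$ (see
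\cite{HBJ}), and its order in $q$ is at most $n/4$.
\end{proof}

\subsection{The Green function}\label{subsection:Green}
For a lattice $\Lambda\subset\C$, let $G$ be the function on $\C/\Lambda$ with
mean zero whose Laplacian is $2\pi(\delta_0-1/{\rm area}(\C/\Lambda))$. It is
unchanged if the lattice and the argument are multiplied by the same scalar.
For $\Lambda_\tau=\Z\tau+\Z$ and $u=\alpha\tau+\beta$ with $\alpha,\beta\in\R$,
one has
\begin{equation}\label{eqn:Green}
G(u)=\log|\theta(\e(u))|+\tfrac12\left(\alpha^2-\alpha+\tfrac16\right)\log|q| .
\end{equation}
If $(\alpha,\beta)\notin\Z^2$ is fixed and ${\rm Im}\,\tau\to\infty$, it follows
that
\begin{equation}\label{eqn:Green-as}
G(u)=b(\alpha)\log|q|+O(1),\quad\text{where}\quad
b(\alpha)=\sum_{l\ne0}\frac{\e(l\alpha)}{4\pi^2l^2}.
\end{equation}
Set $Z_1=2\,\partial G/\partial u$ and $Z_l=-\wp^{(l-2)}$ for $l\ge2$. Each
$Z_l$ is $\Lambda$-periodic, and is homogeneous of degree $-l$ in the pair
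$(u,\Lambda)$. For $(\alpha,\beta)\in\Q^2\setminus\Z^2$, the function
$Z_l(\alpha\tau+\beta;\Lambda_\tau)$ is an Eisenstein series of weight $l$. It
is holomorphic on the upper half-plane and at the cusps (see
\cite[Chapter~4]{DS}).

For any lattice and any $z\in\C$, we put
\[
H_p(x,z)=\sum_{w\in W_p}\bigl(G(wx+z)-G(wx)\bigr).
\]
If $\Lambda=\Lambda_\tau$ and $y=\e(z)$ with $z$ real, then \eqref{eqn:Green}
gives
\begin{equation}\label{eqn:logPhi}
\log|\Phi_p|=H_p,\qquad
\partial_x^l\log\Phi_p=\sum_{w\in W_p}w^l\bigl(Z_l(wx+z)-Z_l(wx)\bigr).
\end{equation}

\section{Divisibility of characteristic numbers}\label{section:Div}
In this section, $M$ is unitary or spin. Let $V$ denote the stable tangent
bundle in the first case and $TM\otimes\C$ in the second. Our goal is to show
that the Chern numbers of $V$ are highly divisible when $N$ is small, and to
deduce a lower bound for the size of the elliptic genus.

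\subsection{The characteristic ring}
Let $A\subset H^{2*}(M,\Q)$ be the $\Q$-subalgebra generated by the Chern
classes of $V$, graded by half the cohomological degree. Let $\bar A$ be its
quotient by the ideal of those $a$ for which $\int_Mab=0$ for all $b\in A$. Set
$D=\{d:\bar A^d\ne0\}$. The following is a variant of the Vandermonde arguments
of \cite{PT} and \cite{LL}.

\begin{lem}\label{lem:degrees}
The set $D$ has at most $N$ elements.
\end{lem}
\begin{proof}
Let $F_d\subset\Q^N$ be the span of the vectors $(f(W_p))_p$, where $f$ runs
over the polynomials of degree at most $d$ allowed in \eqref{eqn:loc}. Put
$F_{-1}=0$. If $d\in D$, there are homogeneous $f$ and $g$ of degrees $d$ and
$n-d$ with $\int_Mfg\ne0$. If the vector of $f$ belonged to $F_{d-1}$, then
\eqref{eqn:loc} would give $\int_Mfg=0$. Hence $F_d\ne F_{d-1}$ for every
$d\in D$.
\end{proof}

We now separate the degrees in $D$ by an Adams operation, in the manner of
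Adams--Atiyah \cite{AA}.

\begin{prop}\label{prop:div}
Every Chern number of $V$ has $2$-adic valuation at least
$\frac{13}{16}n-12N$.
\end{prop}
\begin{proof}
Write $\ch_j$ for $\ch_j(V)$. Suppose that
$\int_M\ch_{j_1}\cdots\ch_{j_m}\ne0$, where the $j_i$ are positive and have sum
$n$. Then the partial sums $d_i=j_1+\cdots+j_i$ lie in $D$ for $0\le i\le m$.
Let $D_i$ be the set of elements of $D$ strictly between $d_{i-1}$ and $d_i$,
and let $\nu=\sum_i|D_i|$. By Lemma~\ref{lem:degrees}, we have $m+\nu\le N$.

Let $R\subset A$ be the subring of those elements which are Chern characters of
virtual bundles. It contains $\xi=\sum_{j>0}\ch_j$. It is stable under the
Adams operation $\psi^3$, which acts in degree $d$ as multiplication by $3^d$.
Define elements of $R$ by
\[
a_0=1,\qquad a_i=\Pi_i\bigl(\xi\cdot\Pi_i(a_{i-1})\bigr),\qquad
\text{where }\ \Pi_i=\prod_{d\in D_i}(\psi^3-3^d).
\]
We claim that in $\bar A$, modulo terms of degree greater than $d_i$,
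\[
a_i=\gamma_1\cdots\gamma_i\,\ch_{j_1}\cdots\ch_{j_i},\qquad
\text{where }\ \gamma_i=\prod_{d\in D_i}(3^{d_{i-1}}-3^d)(3^{d_i}-3^d).
\]
Indeed, assume this for $i-1$. The first application of $\Pi_i$ rescales the
term of degree $d_{i-1}$ and leaves no other term of degree less than $d_i$.
After multiplication by $\xi$, all terms have degree greater than $d_{i-1}$.
The term of degree $d_i$ is then the product of $\ch_{j_i}$ with the previous
leading term. The second application of $\Pi_i$ rescales it and removes the
terms of smaller degree. This proves the claim.

The Todd class, or the $\widehat A$-class, belongs to $A$ and has constant term
$1$. The integrality theorem applied to $a_m$ therefore shows that
\begin{equation}\label{eqn:int}
\gamma_1\cdots\gamma_m\int_M\ch_{j_1}\cdots\ch_{j_m}\in\Z .
\end{equation}
We have $v(3^a-3^b)\le2+v(a-b)$ for $a\ne b$. Moreover, for any set $S$ of
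integers in the interval $(0,j)$,
\[
\sum_{s\in S}v(s)\le4|S|+\sum_{l\ge5}\frac j{2^l}=4|S|+\frac j{16}.
\]
It follows that $v(\gamma_1\cdots\gamma_m)\le12\nu+n/8$. We also have
\[
v\bigl((j-1)!\bigr)\ge\sum_{l=1}^4\left(\frac j{2^l}-1\right)=\frac{15}{16}j-4 .
\]
Combining these estimates with \eqref{eqn:int}, we get
\begin{equation}\label{eqn:val}
v\left(\int_M\prod_{i=1}^m(j_i-1)!\,\ch_{j_i}\right)\ge
\frac{13}{16}n-4m-12\nu .
\end{equation}

Finally, $c(V)=\exp\bigl(\sum_{j>0}(-1)^{j-1}(j-1)!\,\ch_j\bigr)$. So a Chern
number is a sum of numbers of the form \eqref{eqn:val}, each multiplied by a
coefficient $\pm1/(m_1!\,m_2!\cdots)$ with $m_1+m_2+\cdots=m$. Such a
coefficient has valuation at least $-m$. Since $5m+12\nu\le12N$, the
proposition follows.
\end{proof}

\begin{cor}\label{cor:div}
Assume that $n\ge200N$ and let $k\ge0$.\\
$(i)$ If $M$ is unitary and $y^k\phi_k(y)=\sum_ja_j(1-y)^j$, then
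$v(a_j)\ge\frac34n-j$.\\
$(ii)$ If $M$ is spin, then $v(\phi_k(-1))\ge\frac34n$.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:div}, all Chern numbers of $V$ have valuation at least
$\frac34n$. The integral \eqref{eqn:genus} does not change if $Q(x)$ is
replaced by
\[
\frac{Q(2x)}2=\frac{2x}{1-e^{-2x}}\cdot\frac{1-ye^{-2x}}2\cdot
\prod_{j\ge1}\frac{(1-q^jye^{-2x})(1-q^jy^{-1}e^{2x})}
{(1-q^je^{-2x})(1-q^je^{2x})}.
\]
Since $v(j!)\le j-1$ for $j\ge1$, the series $(1-e^{-2x})/2x$ is a unit in
$\Z_{(2)}[[x]]$. Hence for $y=1-2s$, the above expression lies in
$\Z_{(2)}[[s,q,x]]$. It follows that every coefficient of
$(1-2s)^k\phi_k(1-2s)=\sum_j2^ja_js^j$ is a $\Z_{(2)}$-linear combination of
Chern numbers. This proves $(i)$. For $y=-1$, the expression lies in
$\Z_{(2)}[[q,x^2]]$. As the Pontryagin numbers are Chern numbers of $V$ up to
sign, we get $(ii)$.
\end{proof}

\subsection{A lower bound for the genus}
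For a Laurent polynomial $P$, let $\|P\|=\max_{|y|=1}|P(y)|$. The second part
of the next lemma uses a standard argument on polynomials with a zero of high
order at $1$ ({\sl cf.} \cite{BEK}).

\begin{lem}\label{lem:poly}
Let $n\ge200$, and let $P=\sum_ja_j(1-y)^j\in\Z[y]$ be a non-zero polynomial of
degree at most $3n$ such that $v(a_j)\ge\frac34n-j$ for all $j$.\\
$(i)$ If $\|P\|<2^{n/5}$, then $P$ is divisible by $(1-y)^J$, where
$J=\lfloor n/50\rfloor$.\\
$(ii)$ We have $\|P\|\ge e^{\eta n}$ for an absolute constant $\eta$ with
$0<\eta\le\frac15\log2$.
\end{lem}
\begin{proof}
The coefficients of $P$ are at most $\|P\|$ in absolute value. So for $j<J$,
\[
|a_j|\le\binom{3n+1}{j+1}\|P\|\le(200e)^{n/50}\|P\|\le2^{n/5}\|P\| .
\]
If $\|P\|<2^{n/5}$, this is less than $2^{3n/4-j}$, and hence $a_j=0$. This
proves $(i)$.

To prove $(ii)$, we may assume that $(1-y)^J$ divides $P$. On the disc
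$|y-1|\le1$, we have $|P(y)|\le2^{3n}\|P\|$. The Schwarz lemma improves this to
$|P(y)|\le2^{3n}\|P\|\,|y-1|^J$. Since $J\ge n/100$, we get
$|P(y)|\le2^{-n}\|P\|$ for $|y-1|\le2^{-400}$. Let $\lambda$ be the proportion
of the unit circle lying in this small disc. By Jensen's formula, the mean of
$\log|P|$ over the unit circle is non-negative, because $P$ has integral
coefficients. Therefore $0\le\log\|P\|-\lambda n\log2$, and we can take
$\eta=\lambda\log2$.
\end{proof}

\begin{thm}\label{thm:chi}
If $M$ is unitary and $\chi_y(M)\ne0$, then $N>n/200$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:rigid}$(i)$, we have $N\ge1$, the polynomial $\phi_0$ has
at most $N$ monomials, and $\|\phi_0\|\le N$. Suppose that $n\ge200N$. Then
Corollary~\ref{cor:div} and Lemma~\ref{lem:poly}$(i)$ show that $\phi_0$
vanishes to order at least $4N$ at $y=1$. But by the Vandermonde determinant, a
non-zero polynomial with at most $N$ monomials vanishes there to order less
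than $N$.
\end{proof}

For the higher coefficients $\phi_k$, there is no such evident bound in terms
of $N$. The remaining two sections provide a substitute.

\section{Multiplicities of the weights}\label{section:Mult}
In this section, we show that the fixed points at which some weight has a large
multiplicity can be dropped from \eqref{eqn:rigid}. We use the Wronskian method
for vanishing sums, as in Brownawell--Masser \cite{BM}, and estimate the
Wronskian by viewing it as a modular form.

\begin{prop}\label{prop:mult}
Let $y$ be a root of unity of prime order $\ell$ for which \eqref{eqn:rigid}
holds for all $q$. Then there is a set $\sP$ of fixed points such that
\[
\sum_{p\in\sP}\epsilon_p\Phi_p(x)=\phi(y,q)
\]
for all $q$, and $\mu_p(w)\le4N^2$ for all $p\in\sP$ and all $w$.
\end{prop}
\begin{proof}
Regard $1$ and the $\Phi_p$ as a family of $N+1$ meromorphic functions of
$(x,\tau)$. These are vectors over the field $K$ of meromorphic functions of
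$\tau$. Call two members of the family equivalent if they coincide or belong to
a common minimal linearly dependent subfamily. This is an equivalence relation,
and the span of the family is the direct sum of the spans of the classes
\cite[Chapter~4]{Ox}. Let $\sP$ be the set of those $p$ for which $\Phi_p$ is
equivalent to $1$. The first assertion now follows from \eqref{eqn:rigid}.

Fix $p\in\sP$, and choose a minimal dependent subfamily $f_0,\ldots,f_r$ with
$f_0=1$ and $f_1=\Phi_p$. Note that $r\le N$. For $i=0,1$, set
\[
\Delta_i=\det\left(\frac{\partial_x^lf_j}{f_j}\right)_{0\le l<r,\ j\ne i}.
\]
Any $r$ of the $f_j$ form a basis of the same $K$-vector space, and $K$ is the
field of constants of $\partial_x$. So their Wronskians are non-zero and differ
by factors in $K^*$. It follows that $\Delta_0$ and $\Delta_1$ are non-zero and
that $\Phi_p\Delta_0/\Delta_1$ does not depend on $x$.

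Write $y=\e(z)$ with $z\in\frac1\ell\Z$. By \eqref{eqn:logPhi}, each $\Delta_i$
is a polynomial with constant coefficients in the functions $Z_l(wx)$ and
$Z_l(wx+z)$. It is homogeneous of weight $\kappa=r(r-1)/2$ if $Z_l$ is given
weight $l$. We use the same polynomial to define $\Delta_i(x,z)$ for every
lattice $\Lambda$ and every point $z$ of order $\ell$ in $\C/\Lambda$. Every
such pair $(\Lambda,z)$ is homothetic to one of the original pairs, because
$SL_2(\Z)$ is transitive on $(\Z/\ell)^2\setminus\{0\}$. Hence for all such
pairs, we have
\begin{equation}\label{eqn:Wr}
e^{H_p(x,z)}|\Delta_0(x,z)\Delta_1(x',z)|=
e^{H_p(x',z)}|\Delta_0(x',z)\Delta_1(x,z)|
\end{equation}
whenever $x$ and $x'$ avoid the singularities.

Let $P\ne\ell$ be a prime which divides none of the weights. Let $X_P$ be the
set of pairs of torsion points
\[
x=\alpha\tau+\beta,\qquad z=\alpha'\tau+\beta',
\]
where $(\alpha,\beta)$ has order $P$ and $(\alpha',\beta')$ has order $\ell$ in
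$(\Q/\Z)^2$. None of the points $wx$ and $wx+z$ lies in $\Lambda_\tau$. So
$\Delta_i(x,z)$ is a holomorphic modular form of weight $\kappa$ in $\tau$, by
Subsection~\ref{subsection:Green}. The group $SL_2(\Z)$ permutes these forms
through its transitive action on $X_P$. If one of them were zero, then for
every $\tau$ and $z$, the elliptic function $\Delta_i(\,\cdot\,,z)$ would
vanish at $P^2-1$ points. This is impossible for large $P$, as one sees by
fixing $\tau$ and $z$ for which this function is non-zero.

For large $P$, the product of the $\Delta_i(x,z)$ over $X_P$ is thus a non-zero
modular form of weight $\kappa|X_P|$ for $SL_2(\Z)$. Let $\ord$ denote the
leading exponent in $q$. The valence formula gives
\begin{equation}\label{eqn:valence}
\ord\Delta_i(x,z)\ge0,\qquad
\frac1{|X_P|}\sum_{X_P}\ord\Delta_i(x,z)\le\frac\kappa{12}.
\end{equation}
Put
\[
o(\alpha,\alpha')=\sum_{w\in W_p}\bigl(b(w\alpha+\alpha')-b(w\alpha)\bigr).
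\]
Letting ${\rm Im}\,\tau\to\infty$ in \eqref{eqn:Wr} and using
\eqref{eqn:Green-as}, we see that the number
\[
c(z)=o(\alpha,\alpha')+\ord\Delta_0(x,z)-\ord\Delta_1(x,z)
\]
depends neither on $x$ nor on $P$. By \eqref{eqn:valence}, the mean of
$|o(\alpha,\alpha')-c(z)|$ over $X_P$ is at most $\kappa/6$.

Now fix an integer $j\ne0$, take the mean of
$(o(\alpha,\alpha')-c(z))\,\e(-j\alpha)$ over $X_P$, and let $P\to\infty$. The
term $c(z)$ disappears in the limit. The Fourier expansion of $b$ in
\eqref{eqn:Green-as} then yields
\[
\left|\sum_{wl=j}\mu_p(w)\,\frac{1-m_l}{4\pi^2l^2}\right|\le\frac\kappa6,
\]
where $m_l$ is the mean of $\e(l\alpha')$ over the points of order $\ell$. We
have $m_l=1$ if $\ell$ divides $l$, and $m_l=-1/(\ell^2-1)$ otherwise. So all
terms of the sum are non-negative, and the term with $l=1$ is at least
$\mu_p(j)/4\pi^2$. We conclude that
$\mu_p(j)\le\frac{\pi^2}3r(r-1)\le4N^2$.
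\end{proof}

\section{The number of fixed points}\label{section:Main}
We now choose a point of the elliptic curve at which all local terms are small,
and compare the result with the lower bound of Section~\ref{section:Div}.

\subsection{An upper bound for the local terms}
The proof of the following lemma is a two-dimensional version of the classical
mean square estimate for sums of dilates of a periodic function ({\sl cf.}
\cite{Win}). Its point is that the constant does not depend on the weights.

\begin{lem}\label{lem:small}
For every $\rho\in(0,1)$, there is a constant $C_\rho$ with the following
property. Let $\sP$ be a set of fixed points and let
$\sigma=\sum_{p\in\sP}\sum_w\mu_p(w)^2$. If $|q|=\rho$ and $|y|=1$, then there
is an $x\in\C$ such that
\[
|\Phi_p(x)|\le\exp\bigl(C_\rho\sqrt\sigma\,\bigr)\quad\text{for all }p\in\sP .
\]
\end{lem}
\begin{proof}
Write $q=\e(\tau)$ with $0\le{\rm Re}\,\tau\le1$, and $y=\e(z)$ with $z$ real.
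Identify $\C/\Lambda_\tau$ with $(\R/\Z)^2$ and set $h(x)=G(x+z)-G(x)$. This
function has mean zero, and its Laplacian is $2\pi(\delta_{-z}-\delta_0)$.
Since $\tau$ lies in a compact set, its Fourier coefficients satisfy
$|\widehat h(m)|\le C'|m|^{-2}$ for $m\in\Z^2\setminus\{0\}$, where $C'$
depends only on $\rho$.

By \eqref{eqn:logPhi}, the function $h_p=\log|\Phi_p|$ is equal to
$\sum_w\mu_p(w)h(wx)$. For a primitive vector $m\in\Z^2$ and an integer
$j\ne0$, we therefore have
\[
\widehat h_p(jm)=\sum_{l\mid j}\widehat h(lm)\,\mu_p(j/l),
\]
where $l$ runs over the positive and negative divisors of $j$. For fixed $l$,
the sequence $j\mapsto\mu_p(j/l)$, extended by zero, has the same $\ell^2$-norm
as $\mu_p$. The triangle inequality gives
\[
\Bigl(\sum_{j\ne0}|\widehat h_p(jm)|^2\Bigr)^{1/2}\le
\|\mu_p\|_2\sum_{l\ne0}|\widehat h(lm)|\le\frac{4C'}{|m|^2}\,\|\mu_p\|_2 .
\]
We square this and sum over the primitive $m$. As $\sum_{m\ne0}|m|^{-4}$
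converges and $\widehat h_p(0)=0$, we obtain
$\int h_p^2\le C_\rho^2\|\mu_p\|_2^2$ for a suitable $C_\rho$. Hence
$\sum_{p\in\sP}h_p(x)^2\le C_\rho^2\sigma$ on a set of positive measure. Any
point of this set has the required property.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:Main}
There is an absolute constant $C$ with the following property. Let $M$ be a
closed $SU$-manifold or spin manifold of dimension $2n$, on which the circle
acts with exactly $N$ fixed points and with mean multiplicity $\mu$. If the
elliptic genus of $M$ is non-zero, then
\[
n\le C\,N\min(\mu,4N^2).
\]
In particular, $n\le CN$ if the weights at each fixed point are distinct.
\end{thm}
\begin{proof}
We have $N\ge1$ by \eqref{eqn:rigid}. Set $S=\min(\mu,4N^2)$. Since $S\ge1$, we
may assume that $n\ge200N$. Let $Y$ be the unit circle in the $SU$ case and the
set $\{-1\}$ in the spin case. By Lemma~\ref{lem:order}, there is a $k\le n$
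with $\phi_k\ne0$. We claim that
\begin{equation}\label{eqn:lower}
\max_{y\in Y}|\phi_k(y)|\ge e^{\eta n}.
\end{equation}
In the $SU$ case, $y^k\phi_k(y)$ is an integral polynomial of degree at most
$3n$, and the claim follows from Corollary~\ref{cor:div}$(i)$ and
Lemma~\ref{lem:poly}$(ii)$. In the spin case, $\phi_k(-1)$ is a non-zero
integer, and the claim follows from Corollary~\ref{cor:div}$(ii)$.

Put $\rho=e^{-\eta/2}$. We next show that
\begin{equation}\label{eqn:upper}
|\phi(y,q)|\le N\exp\bigl(C_\rho\sqrt{SNn}\,\bigr)\quad
\text{for }y\in Y\text{ and }|q|=\rho .
\end{equation}
If $S=\mu$, we apply Lemma~\ref{lem:small} to the set of all fixed points, for
which $\sigma=\mu Nn$, and use \eqref{eqn:rigid}. Suppose that $S=4N^2$. If
$y\in Y$ has prime order, we apply Lemma~\ref{lem:small} to the set $\sP$ given
by Proposition~\ref{prop:mult}. For this set, $\sigma\le4N^2\cdot Nn$, and
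\eqref{eqn:upper} follows. Since the points of prime order are dense in $Y$,
the inequality holds on all of $Y$ by continuity.

The Cauchy inequality for the coefficient of $q^k$, together with
\eqref{eqn:lower} and \eqref{eqn:upper}, now gives
\[
e^{\eta n}\le\rho^{-n}N\exp\bigl(C_\rho\sqrt{SNn}\,\bigr).
\]
As $\log N\le\sqrt{SNn}$, we get $\eta n/2\le(C_\rho+1)\sqrt{SNn}$. This proves
the theorem with $C=\max\bigl(200,\,4(C_\rho+1)^2/\eta^2\bigr)$.
\end{proof}

\begin{remk}
We do not know whether the factor $\min(\mu,4N^2)$ can be removed. It enters
only through Lemma~\ref{lem:small}.
\end{remk}

\begin{exm}
We show that Theorem~\ref{thm:Main} applies to manifolds which are not covered
by Theorem~\ref{thm:chi}. Let $M_1=S^6=G_2/SU(3)$, $M_2=U(5)/U(1)^5$ and
$M_3=U(6)/U(2)^3$. We equip the last two with the almost complex structures
\[
\bigoplus_{i\in\Z/5}\Hom(L_i,L_{i+1}\oplus L_{i+2})\quad\text{and}\quad
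\bigoplus_{i\in\Z/3}\Hom(V_i,V_{i+1}),
\]
where $L_i$ and $V_i$ are the tautological bundles. These are $SU$-manifolds of
complex dimensions $n_1=3$, $n_2=10$ and $n_3=12$. By
Theorem~\ref{thm:rigid}$(i)$, their polynomials $\phi_0$ are
\[
y+y^2,\quad5y^3(1+6y+10y^2+6y^3+y^4),\quad3y^4(2+7y+12y^2+7y^3+2y^4).
\]
For $i=2,3$, the ratio $g_i=\phi(M_i)^3/\phi(M_1)^{n_i}$ has weight and index
zero, and takes a non-zero constant value at $z=0$. So the coefficient of $z^j$
in $\log g_i$ is a modular form of weight $j$. For $j\le6$, it is determined by
its value at $q=0$. With $y=e^{2u}$, one finds
\begin{align*}
\log g_2&={\rm const}+8E_4\frac{u^4}{4!}-\frac{320}3E_6\frac{u^6}{6!}+O(u^8),\\
\log g_3&={\rm const}+\frac{24}5E_4\frac{u^4}{4!}-192E_6\frac{u^6}{6!}+O(u^8).
\end{align*}
The two pairs of coefficients are not proportional, and $E_4^3/E_6^2$ is not
constant. Hence the Jacobian of $(g_2,g_3)$ with respect to $(u,\tau)$ is
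non-zero, and $g_2$, $g_3$ are algebraically independent. On the other hand,
their values at $q=0$ lie in $\Q(y)$, so they satisfy a non-zero integral
polynomial relation. Clearing the powers of $\phi(M_1)$ from this relation, we
get a signed disjoint union of products of the $M_i$ with $\chi_y=0$ and
$\phi\ne0$. On each of these products, a generic circle in the maximal torus
has isolated fixed points with distinct weights.
\end{exm}

\begin{thebibliography}{99}
\bibitem{AA} J. F. Adams, M. F. Atiyah, {\sl $K$-theory and the Hopf
invariant}, Quart. J. Math. Oxford {\bf 17} (1966), 31--38.

\bibitem{AB} M. F. Atiyah, R. Bott, {\sl The moment map and equivariant
cohomology}, Topology {\bf 23} (1984), 1--28.

\bibitem{AH} M. F. Atiyah, F. Hirzebruch, {\sl Riemann--Roch theorems for
differentiable manifolds}, Bull. Amer. Math. Soc. {\bf 65} (1959), 276--281.

\bibitem{BL} L. Borisov, A. Libgober, {\sl Elliptic genera of toric varieties
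and applications to mirror symmetry}, Invent. Math. {\bf 140} (2000), 453--485.

\bibitem{BEK} P. Borwein, T. Erd\'elyi, G. K\'os, {\sl Littlewood-type problems
on $[0,1]$}, Proc. London Math. Soc. {\bf 79} (1999), 22--46.

\bibitem{BT} R. Bott, C. Taubes, {\sl On the rigidity theorems of Witten},
J. Amer. Math. Soc. {\bf 2} (1989), 137--186.

\bibitem{BM} W. D. Brownawell, D. W. Masser, {\sl Vanishing sums in function
fields}, Math. Proc. Cambridge Philos. Soc. {\bf 100} (1986), 427--434.

\bibitem{CKP} H. W. Cho, J. H. Kim, H. C. Park, {\sl On the conjecture of
Kosniowski}, Asian J. Math. {\bf 16} (2012), 271--278.

\bibitem{DS} F. Diamond, J. Shurman, {\sl A first course in modular forms},
Graduate Texts in Math. {\bf 228}, Springer, 2005.

\bibitem{GPS} L. Godinho, \'A. Pelayo, S. Sabatini, {\sl Fermat and the number
of fixed points of periodic flows}, Commun. Number Theory Phys. {\bf 9} (2015),
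643--687.

\bibitem{Hat} A. Hattori, {\sl $S^1$-actions on unitary manifolds and
quasi-ample line bundles}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. {\bf 31}
(1985), 433--486.

\bibitem{HT} A. Hattori, H. Taniguchi, {\sl Smooth $S^1$-action and bordism},
J. Math. Soc. Japan {\bf 24} (1972), 701--731.

\bibitem{HBJ} F. Hirzebruch, T. Berger, R. Jung, {\sl Manifolds and modular
forms}, Vieweg, 1992.

\bibitem{Hoehn} G. H\"ohn, {\sl Komplexe elliptische Geschlechter und
$S^1$-\"aquivariante Kobordismustheorie}, Diplomarbeit, Bonn, 1991,
arXiv:math/0405232.

\bibitem{Jang} D. Jang, {\sl Circle actions on almost complex manifolds with
isolated fixed points}, J. Geom. Phys. {\bf 119} (2017), 187--192.

\bibitem{Kos} C. Kosniowski, {\sl Some formulae and conjectures associated with
circle actions}, Topology Symposium, Siegen 1979, Lecture Notes in Math.
{\bf 788}, Springer, 1980, 331--339.

\bibitem{Kri} I. M. Krichever, {\sl Generalized elliptic genera and
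Baker--Akhiezer functions}, Math. Notes {\bf 47} (1990), 132--142.

\bibitem{LL} P. Li, K. Liu, {\sl Some remarks on circle action on manifolds},
Math. Res. Lett. {\bf 18} (2011), 437--446.

\bibitem{LT} Z. L\"u, Q. Tan, {\sl Equivariant Chern numbers and the number of
fixed points for unitary torus manifolds}, Math. Res. Lett. {\bf 18} (2011),
1319--1325.

\bibitem{Och} S. Ochanine, {\sl Sur les genres multiplicatifs d\'efinis par des
int\'egrales elliptiques}, Topology {\bf 26} (1987), 143--151.

\bibitem{Ox} J. Oxley, {\sl Matroid theory}, second edition, Oxford University
Press, 2011.

\bibitem{PT} \'A. Pelayo, S. Tolman, {\sl Fixed points of symplectic periodic
flows}, Ergodic Theory Dynam. Systems {\bf 31} (2011), 1237--1247.

\bibitem{Tot} B. Totaro, {\sl Chern numbers for singular varieties and elliptic
homology}, Ann. of Math. {\bf 151} (2000), 757--791.

\bibitem{Win} A. Wintner, {\sl Diophantine approximations and Hilbert's space},
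Amer. J. Math. {\bf 66} (1944), 564--578.
\end{thebibliography}

\end{document}
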